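\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{note}[thm]{Notation}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\THH}{THH}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Perf}{\mathcal{P}}

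\begin{document}

\title{On the Additivity of Traces in Tensor Triangulated Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much compatibility between a tensor product and a triangulation is needed for traces and Euler characteristics to be additive. For traces, a Verdier structure (May's braid axiom) is enough: every endomorphism of the base of a distinguished triangle of dualizable objects extends to an endomorphism of the triangle on which the trace is additive. No model is required. By contrast, the Euler characteristic of a rigid tensor triangulated category need not be additive, and a Verdier structure does not repair this. The perfect complexes over $\ZZ/4$, with their usual triangulation and tensor product, carry a second symmetry for which May's first four axioms hold and the Euler characteristic is not additive. Finally, we show that in the presence of a monoidal model the failure is always annihilated by $2$.
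\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{breuning}, Breuning carried Deligne's determinant functors \cite{deligne} over to triangulated categories, and attached to each such category $\T$ a universal Picard groupoid $V(\T)$. In \cite{AL}, Aldrovandi and Lester proved that $V(\T)$ is a categorical ring when $\T$ is tensor triangulated and its tensor admits a \emph{Verdier structure}. If $\T$ is symmetric and its objects are dualizable, there is one obvious candidate for a multiplicative determinant functor, namely the Euler characteristic $\chi(X)=\tr(\id_X)\in\End(\one)$. It is a determinant functor exactly when
\begin{equation}\label{eq:add}
  \chi(Y)=\chi(X)+\chi(Z)
\end{equation}
for every distinguished triangle $X\to Y\to Z\to\Sigma X$.

In \cite{may}, May derived \eqref{eq:add} from five axioms. The first two, (TC1) and (TC2), are the usual compatibilities between tensor and triangulation \cite{HPS}. The third asks for Verdier structures, the fourth relates two such structures, and the fifth makes them compatible with duality. Keller and Neeman \cite{KN} organized (TC3) and (TC4) by means of the quiver $D_4$. For traces of other endomorphisms the situation is more delicate. Ferrand \cite{ferrand} showed that the trace is not additive on every endomorphism of a triangle, so the most one can ask is that it be additive for a suitable choice of the third component. May proved a statement of this kind using a model category. Groth, Ponto and Shulman \cite{GPS} and Ramzi \cite{ramzi} gave proofs for symmetric monoidal derivators and $\infty$-categories; see also \cite{GS}. The introduction of \cite{GPS} presents the additivity of traces as lying beyond the reach of May's axioms.

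To our knowledge, two questions have remained open. Can the additivity of traces be proved inside the triangulated category? And are the extra axioms needed for \eqref{eq:add}? We answer both. For traces, one axiom suffices, and it is the one used in \cite{AL}.

\begin{thm*}[Theorem \ref{thm:traces}]
  Let $\T$ be a tensor triangulated category whose tensor admits a Verdier structure, and let $X\xrightarrow{f}Y\to Z\to\Sigma X$ be a distinguished triangle of dualizable objects. Any endomorphisms $\phi$ of $X$ and $\psi$ of $Y$ with $f\phi=\psi f$ extend to an endomorphism $(\phi,\psi,\omega)$ of the triangle such that
  \begin{equation*}
    \tr(\psi)=\tr(\phi)+\tr(\omega)\,.
  \end{equation*}
  The same holds for twisted traces, such as transfers.
\end{thm*}

It follows that, on an \emph{arbitrary} endomorphism of the triangle, the failure of additivity is the trace of an endomorphism of square zero. In particular, \eqref{eq:add} holds without (TC4) and (TC5) when $\End(\one)$ is reduced and the objects satisfy a mild finiteness condition (Corollary \ref{cor:finite}). However, when $\phi$ and $\psi$ are identities the theorem does not say that $\omega$ is the identity, and in general this cannot be arranged.

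\begin{thm*}[Theorems \ref{thm:A2} and \ref{thm:Z4}]
  The Euler characteristic of a rigid tensor triangulated category need not be additive. More precisely:
  \begin{enumerate}
  \item Over any field $k$, the bounded derived category of the quiver $A_2$ has a rigid tensor triangulated structure with $\End(\one)=k$ and a distinguished triangle in which $\chi(X)=\chi(Z)=1$ and $\chi(Y)=-1$.
  \item The category of perfect complexes over $\ZZ/4$, with its usual triangulation and monoidal structure, has a symmetry for which (TC1)--(TC4) hold and \eqref{eq:add} fails.
  \end{enumerate}
\end{thm*}

Thus (TC5) is independent of the other four axioms, and it cannot be dropped from May's theorem. In the second example only the symmetry is exotic, and \eqref{eq:add} fails by an element of order $2$. This order is forced.

\begin{thm*}[Theorem \ref{thm:model}]
  Suppose the underlying monoidal triangulated category of a rigid tensor triangulated category comes from a monoidal stable $\infty$-category. Then \eqref{eq:add} holds after multiplication by $2$. It holds exactly if the symmetry lifts to a natural transformation on the model.
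\end{thm*}

The paper is arranged as follows. Section \ref{sec:background} fixes conventions on duals, traces and Verdier structures. The additivity of traces is proved in Section \ref{sec:traces}, and the two counterexamples are constructed in Section \ref{sec:examples}. Monoidal models are treated in Section \ref{sec:models}, the only place where $\infty$-categories are used. Section \ref{sec:det} returns to determinant functors.

\section{Background}
\label{sec:background}

We recall the axioms for a tensor triangulated category, set up notation for traces, and list the relations contained in a Verdier structure.

\subsection{Tensor Triangulated Categories}

Let $(\T,\otimes,\one,c)$ be an additive symmetric monoidal category. A dualizable object $X$ has a dual $X^\vee$, with structure maps $\ev_X\colon X^\vee\otimes X\to\one$ and $\coev_X\colon\one\to X\otimes X^\vee$. If $X$ and $Z$ are dualizable and $h\colon Z\to X\otimes L$ is a morphism, its \emph{transpose} $h^t\colon X^\vee\to Z^\vee\otimes L$ is determined by
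\begin{equation}\label{eq:transpose}
  (\ev_Z\otimes L)\circ(Z^\vee\otimes c_{L,Z})\circ(h^t\otimes Z)=(\ev_X\otimes L)\circ(X^\vee\otimes h)\,.
\end{equation}
For $L=\one$ this is the usual dual morphism $h^\vee$.

\begin{defn}\label{def:tt}
  A \emph{tensor triangulated category} is a triangulated category $\T$ with an additive symmetric monoidal structure and a natural identification $\Sigma X=X\otimes L$, where $L=\Sigma\one$. We require that $c_{L,L}=-1$, and that for every distinguished triangle
  \begin{equation*}
    \Delta\colon X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}\Sigma X
  \end{equation*}
  the following hold:
  \begin{enumerate}
  \item \emph{(Exactness)} The triangle $W\otimes\Delta$ is distinguished for every object $W$.
  \item \emph{(Duality)} If $X$, $Y$ and $Z$ are dualizable, then the triangle
  \begin{equation*}
    \Delta^\vee\colon Z^\vee\xrightarrow{g^\vee}Y^\vee\xrightarrow{f^\vee}X^\vee\xrightarrow{-h^t}\Sigma Z^\vee
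  \end{equation*}
  is distinguished.
  \end{enumerate}
  We call $\T$ \emph{rigid} if all its objects are dualizable.
\end{defn}

We always use the symmetry to move a factor $L$ to the right, so that $\Sigma X\otimes Y=\Sigma(X\otimes Y)=X\otimes\Sigma Y$. The tensor is then biexact in the sense of \cite{AL}; the required anti-commutativity is the condition $c_{L,L}=-1$. For rigid categories, Definition \ref{def:tt} amounts to (TC1) and (TC2) of \cite{may}. Note that $\chi(L)=c_{L,L}=-1$, because $L$ is invertible.

\subsection{Traces}

\begin{note}
  For $P$ dualizable we put $[P,Q]=P^\vee\otimes Q$. The morphisms of a triangle $\Delta$ of dualizable objects induce
  \begin{align*}
    f_*&=P^\vee\otimes f\colon[P,X]\to[P,Y]\,, & f^*&=f^\vee\otimes Q\colon[Y,Q]\to[X,Q]\,,\\
    h_*&=P^\vee\otimes h\colon[P,Z]\to\Sigma[P,X]\,, & h^*&=h^t\otimes Q\colon[X,Q]\to\Sigma[Z,Q]\,,
  \end{align*}
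  and similarly for $g$ and for any other morphism.
\end{note}

By \eqref{eq:transpose} we have
\begin{equation}\label{eq:cyclic}
  \ev_Yf_*=\ev_Xf^*\,,\qquad \ev_Zg_*=\ev_Yg^*\,,\qquad(\Sigma\ev_X)h_*=(\Sigma\ev_Z)h^*
\end{equation}
on $[Y,X]$, $[Z,Y]$ and $[X,Z]$, respectively. Moreover, duality gives bijections
\begin{equation}\label{eq:nondeg}
  \Hom(Q,P\otimes W)\xrightarrow{\cong}\Hom([P,Q],W)\,,\qquad n\mapsto(\ev_P\otimes W)\,n_*\,.
\end{equation}

Fix objects $U$ and $V$, not necessarily dualizable. We identify morphisms $U\otimes P\to V\otimes Q$ with morphisms $U\to V\otimes[P,Q]$, and we omit the factor $V$ from the notation for maps. Lower stars then act by postcomposition and upper stars by precomposition. The \emph{trace} of $\phi\colon U\otimes P\to V\otimes P$ is
\begin{equation*}
  \tr(\phi)=\ev_P\circ\phi\colon U\to V\,.
\end{equation*}
For $U=V=\one$ this is the ordinary trace, and $\chi(P)=\tr(\id_P)=\ev_P\circ c_{P,P^\vee}\circ\coev_P$. In this notation, a triple $(\phi,\psi,\omega)$ is a morphism of triangles $U\otimes\Delta\to V\otimes\Delta$ precisely when
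\begin{equation}\label{eq:morphism}
  f_*\phi=f^*\psi\,,\qquad g_*\psi=g^*\omega\,,\qquad h_*\omega=h^*\phi\,.
\end{equation}

\begin{defn}
  The \emph{defect} of $\Delta$ is $\delta(\Delta)=\chi(X)-\chi(Y)+\chi(Z)\in\End(\one)$.
\end{defn}

\subsection{Verdier Structures}

The tensor product of two distinguished triangles is a diagram
\begin{equation}\label{eq:nine}
  \begin{tikzcd}
    x'\arrow[r,"f'"]\arrow[d,"p'"] & y'\arrow[r,"g'"]\arrow[d,"q'"] & z'\arrow[r,"h'"]\arrow[d,"r'"] & \Sigma x'\\
    x\arrow[r,"f"]\arrow[d,"p"] & y\arrow[r,"g"]\arrow[d,"q"] & z\arrow[r,"h"]\arrow[d,"r"] & \Sigma x\\
    x''\arrow[r,"f''"]\arrow[d,"p''"] & y''\arrow[r,"g''"]\arrow[d,"q''"] & z''\arrow[r,"h''"]\arrow[d,"r''"] & \Sigma x''\\
    \Sigma x' & \Sigma y' & \Sigma z'
  \end{tikzcd}
\end{equation}
with distinguished rows and columns.

\begin{defn}[{\cite[Proposition 1.1.11]{BBD}, \cite{may,AL}}]\label{def:verdier}
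  A \emph{Verdier structure} on \eqref{eq:nine} is an object $A$ with three distinguished triangles
  \begin{equation*}
    x'\xrightarrow{fp'}y\xrightarrow{\alpha}A\xrightarrow{u}\Sigma x'\,,\qquad
    x''\xrightarrow{\epsilon}A\xrightarrow{\eta}z\to\Sigma x''\,,\qquad
    z'\xrightarrow{\beta}A\xrightarrow{\gamma}y''\to\Sigma z'\,,
  \end{equation*}
  which, together with the rows and columns, form octahedra on the composites $f\circ p'$, $q'\circ f'$ and $\gamma\circ\epsilon=f''$. The tensor of $\T$ \emph{admits a Verdier structure} if the tensor product of any two distinguished triangles has one.
\end{defn}

Up to a rotation of the triangles, this is May's axiom (TC3). Among the commutativity relations of the three octahedra, we shall use only the following:
\begin{gather}
  \gamma\epsilon=f''\,,\quad\gamma\alpha=q\,,\quad\eta\alpha=g\,,\quad\eta\beta=r'\,,\quad u\beta=h'\,,\quad u\epsilon=p''\,,\label{eq:V1}\\
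  \epsilon p=\alpha f\,,\qquad\beta g'=\alpha q'\,,\qquad(\Sigma\epsilon)h''=-(\Sigma\beta)r''\,.\label{eq:V2}
\end{gather}
The last sign arises because the third octahedron contains the rotated triangle $A\to y''\to\Sigma z'\to\Sigma A$, whose last map is $-\Sigma\beta$.

\section{Additivity of Traces}
\label{sec:traces}

\begin{thm}\label{thm:traces}
  Let $\Delta$ be a distinguished triangle of dualizable objects in a tensor triangulated category, and suppose that $\Delta^\vee\otimes\Delta$ has a Verdier structure. Let $\phi\colon U\otimes X\to V\otimes X$ and $\psi\colon U\otimes Y\to V\otimes Y$ satisfy $(V\otimes f)\phi=\psi(U\otimes f)$. Then there is a morphism of triangles $(\phi,\psi,\omega)\colon U\otimes\Delta\to V\otimes\Delta$ such that
  \begin{equation*}
    \tr(\psi)=\tr(\phi)+\tr(\omega)\,.
  \end{equation*}
\end{thm}

As in \cite{may}, we compare the three traces inside the object $A$. May postulates that the three evaluation maps extend simultaneously to $A$. We show that two of them always extend, and that the error in the third can be absorbed into $\omega$.

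\subsection{Proof of Theorem \ref{thm:traces}}

The rows of $\Delta^\vee\otimes\Delta$ are $[Z,\Delta]$, $[Y,\Delta]$ and $[X,\Delta]$. The horizontal maps are $f_*$, $g_*$, $h_*$, and the vertical ones are $g^*$, $f^*$, $-h^*$. We rename the maps $\epsilon,\alpha,\beta$ as $i_X,i_Y,i_Z$, and the maps $\eta,u,\gamma$ as $\pi_X,\pi_Y,\pi_Z$. Then each of
\begin{gather*}
  [X,X]\xrightarrow{i_X}A\xrightarrow{\pi_X}[Y,Z]\,,\qquad
  [Z,Z]\xrightarrow{i_Z}A\xrightarrow{\pi_Z}[X,Y]\,,\\
  [Z,X]\xrightarrow{f_*g^*}[Y,Y]\xrightarrow{i_Y}A\xrightarrow{\pi_Y}\Sigma[Z,X]
\end{gather*}
is part of a distinguished triangle, and \eqref{eq:V1} and \eqref{eq:V2} become
\begin{gather}
  \pi_Zi_X=f_*\,,\quad\pi_Zi_Y=f^*\,,\quad\pi_Xi_Y=g_*\,,\quad\pi_Xi_Z=g^*\,,\quad\pi_Yi_Z=h_*\,,\quad\pi_Yi_X=-h^*\,,\label{eq:W1}\\
  i_Xf^*=i_Yf_*\,,\qquad i_Zg_*=i_Yg^*\,,\qquad(\Sigma i_X)h_*=(\Sigma i_Z)h^*\,.\label{eq:W2}
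\end{gather}

\begin{lemma}\label{lem:tau}
  There are morphisms $\tau\colon A\to\one$ and $w\colon Z\to Z$ such that
  \begin{equation*}
    \tau i_X=\ev_X\,,\qquad\tau i_Y=\ev_Y\,,\qquad\tau i_Z=\ev_Zw_*\,,\qquad wg=g\,,\qquad hw=h\,.
  \end{equation*}
\end{lemma}

\begin{proof}
  On $[Z,X]$ we have $\ev_Yf_*g^*=\ev_Yg^*f_*=\ev_Z(gf)_*=0$. Hence $\ev_Y=\tau_0i_Y$ for some $\tau_0\colon A\to\one$. By \eqref{eq:W2} and \eqref{eq:cyclic},
  \begin{equation*}
    (\ev_X-\tau_0i_X)f^*=\ev_Xf^*-\ev_Yf_*=0
  \end{equation*}
  on $[Y,X]$. Since the first column of $\Delta^\vee\otimes\Delta$ is distinguished, $\ev_X-\tau_0i_X$ factors through $-h^*=\pi_Yi_X$. Write it as $\lambda\pi_Yi_X$, and put $\tau=\tau_0+\lambda\pi_Y$. Then $\tau i_X=\ev_X$, and $\tau i_Y=\ev_Y$ because $\pi_Yi_Y=0$.

  By \eqref{eq:nondeg} there is a unique $w$ with $\tau i_Z=\ev_Zw_*$. On $[Z,Y]$ we find
  \begin{equation*}
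    \ev_Z(wg)_*=\tau i_Zg_*=\tau i_Yg^*=\ev_Yg^*=\ev_Zg_*\,,
  \end{equation*}
  so $wg=g$ by \eqref{eq:nondeg}. Likewise, on $[X,Z]$,
  \begin{equation*}
    (\Sigma\ev_X)h_*=\Sigma(\tau i_X)h_*=\Sigma(\tau i_Z)h^*=(\Sigma\ev_Z)h^*w_*=(\Sigma\ev_X)(hw)_*\,,
  \end{equation*}
  so $hw=h$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{thm:traces}]
  Consider $i_Y\psi-i_X\phi\colon U\to V\otimes A$. Its composite with $\pi_Z$ is $f^*\psi-f_*\phi=0$. Tensoring with $V$ preserves distinguished triangles, so there is a morphism $\omega_0\colon U\to V\otimes[Z,Z]$ with
  \begin{equation}\label{eq:key}
    i_Y\psi-i_X\phi=i_Z\omega_0\,.
  \end{equation}
  Composing \eqref{eq:key} with $\pi_X$ and with $\pi_Y$, and using \eqref{eq:W1}, gives $g_*\psi=g^*\omega_0$ and $h^*\phi=h_*\omega_0$. Put $\omega=w_*\omega_0$. Lemma \ref{lem:tau} gives
  \begin{equation*}
    g^*\omega=w_*g^*\omega_0=(wg)_*\psi=g_*\psi\,,\qquad h_*\omega=(hw)_*\omega_0=h^*\phi\,.
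  \end{equation*}
  So $(\phi,\psi,\omega)$ is a morphism of triangles, by \eqref{eq:morphism}. Finally, composing \eqref{eq:key} with $\tau$ gives $\tr(\psi)-\tr(\phi)=\tr(\omega)$.
\end{proof}

\subsection{Arbitrary Endomorphisms of Triangles}

In this subsection $\T$ is rigid, its tensor admits a Verdier structure, and $U=V=\one$.

\begin{note}
  We write $R=\End(\one)$, and we let $J\subset R$ be the set of traces of endomorphisms of square zero. Taking direct sums and scalar multiples shows that $J$ is an ideal.
\end{note}

\begin{cor}\label{cor:J}
  For every endomorphism $(\phi,\psi,\omega)$ of a distinguished triangle $\Delta$ there is a morphism $\nu\colon Z\to Z$ with
  \begin{equation*}
    \nu^2=0\qquad\text{and}\qquad\tr(\phi)-\tr(\psi)+\tr(\omega)=\tr(\nu)\,.
  \end{equation*}
  Conversely, every element of $J$ has this form. Thus $R/J$ is the largest quotient of $R$ in which the trace is additive on all endomorphisms of all distinguished triangles.
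\end{cor}

\begin{proof}
  Let $(\phi,\psi,\omega')$ be given by Theorem \ref{thm:traces}, and put $\nu=\omega-\omega'$. Then $\nu g=0$ and $h\nu=0$. So $\nu$ factors through $h$, and $\nu^2=0$.

  Conversely, suppose that $\nu\colon Z\to Z$ has square zero. Choose a distinguished triangle whose second map is $g=\nu$. Then $(0,0,\nu)$ is an endomorphism of it.
\end{proof}

The second half of this proof is Ferrand's phenomenon \cite{ferrand}. The first half says that, given a Verdier structure, it is the only source of non-additivity.

\begin{cor}\label{cor:finite}
  Suppose that, for some $n$, there is a relation $\sum_{\pi\in\mathfrak{S}_n}r_\pi\pi=0$ in $\End(Z^{\otimes n})$ with $r_\pi\in R$ and at least one $r_\pi$ invertible. Then $\tr(\phi)-\tr(\psi)+\tr(\omega)$ is nilpotent for every endomorphism of $\Delta$. If $R$ is reduced, it vanishes, and in particular $\delta(\Delta)=0$.
\end{cor}

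\begin{proof}
  We may assume that the identity permutation has coefficient $1$. Let $\nu$ be as in Corollary \ref{cor:J}. The trace of $\pi\circ\nu^{\otimes n}$ is the product of the traces $\tr(\nu^j)$, where $j$ runs over the cycle lengths of $\pi$. It therefore vanishes unless $\pi$ is the identity, and the relation gives $\tr(\nu)^n=0$.
\end{proof}

\begin{rmk}
  The hypothesis holds if $\T$ is $\QQ$-linear and $Z$ is annihilated by a Schur functor. It also holds if $R$ is a field and $\dim_R\End(Z^{\otimes n})<n!$ for some $n$.
\end{rmk}

\section{Non-additive Euler Characteristics}
\label{sec:examples}

We give two constructions. The first shows that Theorem \ref{thm:traces} needs its hypothesis. The second shows that the theorem cannot be improved to \eqref{eq:add}.

\subsection{The Quiver \texorpdfstring{$A_2$}{A2}}

Let $k$ be a field, and let $\Lambda=k[\xi]/(\xi^2)$ with $\xi$ in degree $1$. This algebra is graded commutative. Let $\E_k$ be the category of finitely generated free graded right $\Lambda$-modules, with tensor product $\otimes_\Lambda$ and the Koszul sign rule. It is symmetric monoidal, and every object is dualizable.

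Write $\sigma^i$ for the free module on a generator $e_i$ of degree $-i$. We identify $\sigma^i\otimes\sigma^j$ with $\sigma^{i+j}$ by $e_i\otimes e_j\mapsto e_{i+j}$. The symmetry of $\sigma^i\otimes\sigma^j$ is then $(-1)^{ij}$, and $\chi(\sigma^i)=(-1)^i$. The space $\Hom(\sigma^i,\sigma^j)$ is spanned by the identity if $j=i$, is spanned by
\begin{equation*}
  a_i\colon\sigma^i\to\sigma^{i+1}\,,\qquad e_i\mapsto e_{i+1}\xi\,,
\end{equation*}
if $j=i+1$, and vanishes otherwise. The sign rule gives
\begin{equation}\label{eq:signs}
  \sigma^j\otimes a_i=a_{i+j}\,,\qquad a_i\otimes\sigma^j=(-1)^ja_{i+j}\,.
\end{equation}
Put $L=\sigma^3$ and $\Sigma=-\otimes L$, so that $\Sigma a_i=-a_{i+3}$. Consider the triangles
\begin{equation*}
  \Delta_i\colon\sigma^i\xrightarrow{a_i}\sigma^{i+1}\xrightarrow{a_{i+1}}\sigma^{i+2}\xrightarrow{a_{i+2}}\Sigma\sigma^i\,.
\end{equation*}
We call a triangle \emph{trivial} if one of its objects is zero and the map between the other two is invertible. We call it \emph{distinguished} if it is isomorphic to a direct sum of trivial triangles and triangles $\Delta_i$.

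\begin{lemma}\label{lem:A2}
  The category $\E_k$ is triangulated, and equivalent to $D^b(kA_2)$.
\end{lemma}

\begin{proof}
  The three indecomposable representations of $A_2$ form a non-split exact sequence. This gives a distinguished triangle
  \begin{equation*}
    U_0\xrightarrow{b_0}U_1\xrightarrow{b_1}U_2\xrightarrow{b_2}\Sigma U_0\,.
  \end{equation*}
  Extend the notation to all $i\in\ZZ$ by $U_{i+3}=\Sigma U_i$ and $b_{i+3}=-\Sigma b_i$. The $U_i$ are the indecomposable objects of $D^b(kA_2)$. The space $\Hom(U_i,U_j)$ is spanned by the identity if $j=i$, is spanned by $b_i$ if $j=i+1$, and vanishes otherwise (see \cite{happel}). Hence $\sigma^i\mapsto U_i$, $a_i\mapsto b_i$ is an equivalence which commutes with $\Sigma$. By the rotation axiom it sends each $\Delta_i$ to a distinguished triangle.

  Given a morphism of $\E_k$, split off its invertible components and diagonalize the remaining matrices, whose entries lie in $k\xi$. This writes it as a direct sum of identities, morphisms $a_i$, and morphisms to or from $0$. A distinguished triangle of $D^b(kA_2)$ is determined up to isomorphism by its first map, so the two classes of distinguished triangles correspond.
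\end{proof}

\begin{thm}\label{thm:A2}
  The category $\E_k$ is a rigid tensor triangulated category with $\End(\one)=k$, and $\delta(\Delta_0)=3$. If the characteristic of $k$ is not $3$, then the Euler characteristic is not additive, and the conclusion of Theorem \ref{thm:traces} fails.
\end{thm}

\begin{proof}
  We have $c_{L,L}=(-1)^9=-1$. Tensoring with an object and dualizing both preserve direct sums and trivial triangles, so it suffices to check the two axioms of Definition \ref{def:tt} on the $\Delta_i$. By \eqref{eq:signs} we have $\sigma^j\otimes\Delta_i=\Delta_{i+j}$, which proves exactness.

  For duality, take $(\sigma^i)^\vee=\sigma^{-i}$, with the identification $\sigma^{-i}\otimes\sigma^i=\one$ as evaluation. From \eqref{eq:transpose} and \eqref{eq:signs} we get $a_i^\vee=(-1)^ia_{-i-1}$, and the transpose of $a_2\colon\sigma^2\to\one\otimes L$ is $a_0$. So $\Delta_0^\vee$ is
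  \begin{equation*}
    \sigma^{-2}\xrightarrow{-a_{-2}}\sigma^{-1}\xrightarrow{a_{-1}}\one\xrightarrow{-a_0}\Sigma\sigma^{-2}\,,
  \end{equation*}
  which is isomorphic to $\Delta_{-2}$ by $(1,-1,-1)$. Hence $\Delta_i^\vee\cong\sigma^{-i}\otimes\Delta_0^\vee$ is distinguished as well.

  Finally, $\delta(\Delta_0)=1-(-1)+1=3$. Since $\End(\sigma^2)=k$, the only endomorphism of $\Delta_0$ of the form $(\id,\id,\omega)$ is the identity. This proves the last assertion.
\end{proof}

\begin{rmk}
  Triangles made of three copies of an element of square zero go back to Muro, Schwede and Strickland \cite{MSS}. Non-symmetric tensor products on the same triangulated category arise from Taft algebras \cite{khovanov}. In those, a root of unity plays the role of the sign in \eqref{eq:signs}.
\end{rmk}

\subsection{Perfect Complexes over \texorpdfstring{$\ZZ/4$}{Z/4}}

Let $\Perf$ be the homotopy category of bounded complexes of finitely generated free $\ZZ/4$-modules, with its usual tensor triangulated structure. It satisfies all of May's axioms \cite{may}. We keep the triangulation and the monoidal structure, and change only the symmetry.

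Let $S_n$ be the complex
\begin{equation*}
  \ZZ/4\xrightarrow{2}\ZZ/4\xrightarrow{2}\dotsb\xrightarrow{2}\ZZ/4
\end{equation*}
in degrees $0,\dots,n-1$. A shift of $S_n$ is a \emph{string of length $n$}, and we call it odd or even according to the parity of $n$.

After splitting off contractible summands, every object $X$ of $\Perf$ has a differential of the form $2t$. We only use such complexes. Here $t$ is a well defined operator of degree one on $M(X)=X/2X$, and the graded $\FF_2[t]$-module $M(X)$ determines $X$ up to isomorphism. Morphisms of $\Perf$ induce $t$-linear maps. Moreover $M(X\otimes Y)=M(X)\otimes M(Y)$, with $t$ acting as $t\otimes1+1\otimes t$. Strings correspond to Jordan blocks, so every object is a direct sum of strings.

\begin{note}
  The morphisms $f$ with $2f=0$ form a tensor ideal of $\Perf$. We write $\overline{\Perf}$ for the quotient category. Multiplication by $2$ gives well defined maps $\Hom_{\overline{\Perf}}(X,Y)\to\Hom_{\Perf}(X,Y)$.
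\end{note}

\begin{lemma}\label{lem:simple}
  A morphism between strings is nonzero in $\overline{\Perf}$ if and only if it is an isomorphism between odd strings. In particular, even strings vanish in $\overline{\Perf}$. An odd string has endomorphism ring $\FF_2$ in $\overline{\Perf}$.
\end{lemma}

\begin{proof}
  The ring $\ZZ/4$ is self-injective, so the pairing
  \begin{equation*}
    \Hom(X,Y)\times\Hom(Y,X)\to\ZZ/4\,,\qquad(f,g)\mapsto\tr(gf)\,,
  \end{equation*}
  is perfect. Hence $2f\neq0$ if and only if $\tr(gf)$ is odd for some $g$.

  Let $X$ and $Y$ be strings, with $X$ of length $n$. A $t$-linear endomorphism of $M(X)$ of degree zero is a scalar, so $M(gf)=\lambda\in\FF_2$ and $\tr(gf)\equiv n\lambda$ modulo $2$. Therefore $2f\neq0$ if and only if $n$ is odd and $M(f)$ is a split monomorphism. Since $M(Y)$ is indecomposable, the latter condition means that $M(f)$, and hence $f$, is invertible. For $X=Y$ odd, this identifies $\End_{\overline{\Perf}}(X)$ with $\End(M(X))=\FF_2$.
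\end{proof}

\begin{lemma}\label{lem:invertible}
  Odd strings are invertible in $\overline{\Perf}$. Modulo shifts they form an infinite abelian group $G=\{S_1,S_3,S_5,\dots\}$ of exponent $2$ under the tensor product.
\end{lemma}

\begin{proof}
  We ignore shifts throughout, and put $B_n=M(S_n)$. Let $q\geq2$ be a power of $2$, and let $1\leq m<q$. Then $\FF_2[t]/(t^q)$ is a Hopf algebra, so $B_q\otimes B_m$ is a free module over it. Tensor the exact sequence $0\to B_{q-1}\to B_q\to B_1\to0$ with $B_m$, and compare the result with $0\to B_{q-m}\to B_q\to B_m\to0$. Schanuel's lemma shows that $B_{q-1}\otimes B_m$ is the sum of $B_{q-m}$ and a free module. Free modules correspond to sums of even strings, so
  \begin{equation*}
    S_{q-1}\otimes S_m\cong S_{q-m}\quad\text{in }\overline{\Perf}\,.
  \end{equation*}
  The case $m=q-1$ shows that $S_{q-1}$ is invertible. If $n>1$ is odd, take $q$ with $q/2<n<q$ and put $m=q-n$. Then $m$ is odd and $m<n$, so $S_n\cong S_{q-1}\otimes S_m$ is invertible by induction.

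  An invertible object of $\overline{\Perf}$ has endomorphism ring $\FF_2$, so it is isomorphic to a single odd string. Thus $G$ is a group. Its elements are distinct by Lemma \ref{lem:simple}, and it has exponent $2$ because $S_n^\vee$ is a shift of $S_n$.
\end{proof}

Fix a homomorphism $\varepsilon\colon G\to\FF_2$. By Lemma \ref{lem:simple} there is a unique natural endomorphism $e$ of the identity functor of $\overline{\Perf}$ which acts on each odd string $S$ as the scalar $\varepsilon(S)$. Since $\varepsilon$ is a homomorphism,
\begin{equation}\label{eq:derivation}
  e_{X\otimes Y}=e_X\otimes Y+X\otimes e_Y\,,\qquad e_{\one}=0\,,\qquad e_L=0\,.
\end{equation}
We define natural morphisms of $\Perf$ by
\begin{equation*}
  \rho_{X,Y}=\id_{X\otimes Y}+2\,(e_X\otimes e_Y)\,,\qquad c^\varepsilon_{X,Y}=c_{X,Y}\circ\rho_{X,Y}\,.
\end{equation*}

\begin{thm}\label{thm:Z4}
  For every $\varepsilon$, the family $c^\varepsilon$ is a symmetry of the monoidal category $\Perf$. It makes $\Perf$ a rigid tensor triangulated category whose tensor admits a Verdier structure, and which satisfies (TC1)--(TC4). If $\varepsilon\neq0$, the resulting Euler characteristic $\chi^\varepsilon$ is not additive.
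\end{thm}

\begin{proof}
  By naturality of $c$ we have $c_{Y,X}\circ\rho_{Y,X}\circ c_{X,Y}=\rho_{X,Y}$. Since $4=0$, it follows that
  \begin{equation*}
    c^\varepsilon_{Y,X}\circ c^\varepsilon_{X,Y}=\rho_{X,Y}^2=\id\,.
  \end{equation*}
  For the same reason, \eqref{eq:derivation} gives
  \begin{equation*}
    \rho_{X,Y\otimes Z}=\bigl(\id+2\,e_X\otimes e_Y\otimes Z\bigr)\circ\bigl(\id+2\,e_X\otimes Y\otimes e_Z\bigr)\,.
  \end{equation*}
  Together with the hexagon axiom for $c$, this is the hexagon axiom for $c^\varepsilon$. So $c^\varepsilon$ is a symmetry.

  Since $e_L=0$, we have $c^\varepsilon_{L,X}=c_{L,X}$ for every $X$. Hence the symmetry of $L\otimes L$, the identifications $\Sigma X\otimes Y=\Sigma(X\otimes Y)$ and the transposes \eqref{eq:transpose} are all unchanged. Definition \ref{def:tt}, Definition \ref{def:verdier} and the axioms (TC1)--(TC4) depend on the symmetry only through these data, so they continue to hold.

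  If $S$ is an even string, then $\rho_{S,S^\vee}=\id$ and $\chi^\varepsilon(S)=\chi(S)=0$. If $S$ is odd, then $\rho_{S,S^\vee}=1+2\varepsilon(S)$, so
  \begin{equation*}
    \chi^\varepsilon(S)=(-1)^{\varepsilon(S)}\chi(S)\,,\qquad\chi(S)=\pm1\in\ZZ/4\,.
  \end{equation*}
  Thus $\chi^\varepsilon\neq\chi$ when $\varepsilon\neq0$, although the two functions agree on $\one$. Since $\chi$ is additive and $\one$ generates $K_0(\Perf)$, the function $\chi^\varepsilon$ cannot be additive.
\end{proof}

\begin{rmk}
  By Lemma \ref{lem:invertible} there are uncountably many choices of $\varepsilon$. For an explicit counterexample, choose one with $\varepsilon(S_3)=1$. In the distinguished triangle
  \begin{equation*}
    \Sigma^{-2}S_1\to S_3\to S_2\to\Sigma^{-1}S_1
  \end{equation*}
  the Euler characteristics are then $1$, $-1$ and $0$, so the defect is $2\in\ZZ/4$. By May's theorem, (TC5) fails for every $\varepsilon\neq0$.
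\end{rmk}

\begin{rmk}
  The category $\overline{\Perf}$ is the semisimplification of $\Perf$ in the sense of \cite{AK,EO}, and Lemma \ref{lem:invertible} is a graded form of a known fact about Jordan blocks in characteristic $2$. The link between traces and almost split sequences which underlies Lemma \ref{lem:simple} is due to Auslander and Carlson \cite{AC}. Natural endomorphisms of the identity similar to $2e$ appear in the work of Krause and Ye \cite{KY}.
\end{rmk}

\section{Monoidal Models}
\label{sec:models}

In this section $\T$ is a small rigid tensor triangulated category.

\begin{defn}
  A \emph{monoidal model} of $\T$ is a small stable $\infty$-category $\C$ with a monoidal structure which is exact in each variable, together with an equivalence $h\C\simeq\T$ respecting the triangulations, the monoidal structures and the identifications $\Sigma X=X\otimes L$. Nothing is required of the symmetry.
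\end{defn}

For example, all the categories of Theorem \ref{thm:Z4} have the $\infty$-category of perfect complexes as a monoidal model.

Let $\C$ be a monoidal model, and write $\map$ for its mapping spectra. Duals are functorial on $\C$, since $X^\vee$ represents $W\mapsto\map(W\otimes X,\one)$, and $X\mapsto X^{\vee\vee}$ is an exact monoidal functor. Without using any symmetry, we can form the traces
\begin{equation*}
  \tr^l(\theta)=\ev_{X^\vee}\circ(\theta\otimes X^\vee)\circ\coev_X\,,\qquad
  \tr^r(\theta')=\ev_X\circ(X^\vee\otimes\theta')\circ\coev_{X^\vee}
\end{equation*}
of morphisms $\theta\colon X\to X^{\vee\vee}$ and $\theta'\colon X^{\vee\vee}\to X$.

We use two standard facts. First, the space of natural transformations between two functors is the end of their mapping spaces \cite[Proposition 5.1]{GHN}. Second, for a small stable $\infty$-category $\mathcal{K}$, the spectrum $\THH(\mathcal{K})$ is the coend of the mapping spectra of $\mathcal{K}$, and the Dennis trace is a homomorphism $K_0(\mathcal{K})\to\pi_0\THH(\mathcal{K})$ sending an object to the class of its identity \cite{BGT,HNS}. The next proof adapts the method of Ramzi \cite{ramzi} to the non-symmetric setting.

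\begin{lemma}\label{lem:coherent}
  Let $E=(X\to Y\to Z)$ be a cofiber sequence in $\C$. For every morphism of cofiber sequences $\theta\colon E\to E^{\vee\vee}$ in $\C$ we have
  \begin{equation*}
    \tr^l(\theta_Y)=\tr^l(\theta_X)+\tr^l(\theta_Z)\,.
  \end{equation*}
  The same holds for $\tr^r$ and morphisms $E^{\vee\vee}\to E$.
\end{lemma}

\begin{proof}
  Let $\mathcal{K}$ be the stable $\infty$-category of pairs $(P,\theta\colon P\to P^{\vee\vee})$. The given data form a cofiber sequence in $\mathcal{K}$. Postcomposition with $\theta_2$ gives maps
  \begin{equation*}
    \map_{\mathcal{K}}\bigl((P_1,\theta_1),(P_2,\theta_2)\bigr)\to\map(P_1,P_2^{\vee\vee})\simeq\map(\one,P_2^{\vee\vee}\otimes P_1^\vee)
  \end{equation*}
  which are natural in both variables. The identity transformation of the duality functor is a point of
  \begin{equation*}
    \int_W\map(W^\vee,W^\vee)\simeq\int_W\map(W^\vee\otimes W,\one)\,.
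  \end{equation*}
  So the evaluations $\ev_W$ form a cowedge, and hence so do the evaluations $\ev_{P^\vee}$. Composing, we obtain a map $\THH(\mathcal{K})\to\map(\one,\one)$ which sends the class of the identity of $(P,\theta)$ to $\tr^l(\theta)$. By the Dennis trace, $\tr^l$ factors through $K_0(\mathcal{K})$, as required.

  For $\tr^r$, use the pairs $(P,\theta'\colon P^{\vee\vee}\to P)$, the equivalences $\map(P_1^{\vee\vee},P_2)\simeq\map(\one,P_1^\vee\otimes P_2)$, and the cowedge $\ev_P$.
\end{proof}

The symmetry of $\T$ defines a monoidal natural isomorphism $p_X\colon X\to X^{\vee\vee}$ in $\T$, characterized by $\ev_{X^\vee}\circ(p_X\otimes X^\vee)=\ev_X\circ c_{X,X^\vee}$. For every endomorphism $\phi$ of $X$,
\begin{equation}\label{eq:lr}
  \tr^l(p_X\phi)=\tr(\phi)=\tr^r(\phi\,p_X^{-1})\,.
\end{equation}

\begin{lemma}\label{lem:suspension}
  Let $\kappa_X\colon\Sigma(X^{\vee\vee})\to(\Sigma X)^{\vee\vee}$ be the isomorphism given by the exactness of the double dual on $\C$. Then $p_{\Sigma X}=\kappa_X\circ\Sigma p_X$.
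\end{lemma}

\begin{proof}
  The equivalence $(X\otimes W)^{\vee\vee}\simeq X^{\vee\vee}\otimes W^{\vee\vee}$ is a natural equivalence of exact functors of $W$. It therefore identifies $\kappa_X$ with $X^{\vee\vee}\otimes\kappa_{\one}$. Since $p$ is monoidal, it suffices to treat $X=\one$.

  As $L$ is invertible, we can write $\kappa_{\one}\circ\Sigma p_{\one}=z\,p_L$ with $z\in\End(\one)$. Apply Lemma \ref{lem:coherent} to the cofiber sequence $\one\to0\to L$ and the morphism induced by $p_{\one}$. By \eqref{eq:lr} we get $1+z\chi(L)=0$. Since $\chi(L)=-1$, this gives $z=1$.
\end{proof}

\begin{thm}\label{thm:model}
  Suppose that $\T$ has a monoidal model $\C$, and let $\Delta$ be a distinguished triangle. Then $2\delta(\Delta)=0$. If the symmetry of $\T$ lifts to a natural equivalence of functors $\C\times\C\to\C$, then $\delta(\Delta)=0$.
\end{thm}

\begin{proof}
  Represent $\Delta$ by a cofiber sequence $E$. We have $f^{\vee\vee}p_X=p_Yf$ in $\T$. Choosing a homotopy, we obtain an equivalence $\theta\colon E\to E^{\vee\vee}$ in $\C$ with $\theta_X=p_X$ and $\theta_Y=p_Y$. Write $\theta_Z=p_Zw$, where $w$ is an automorphism of $Z$.

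  By naturality and Lemma \ref{lem:suspension}, the triple $(p_X,p_Y,p_Z)$ is an isomorphism between the triangles associated with $E$ and $E^{\vee\vee}$. Hence $(\id,\id,w)$ is an automorphism of $\Delta$. As in the proof of Corollary \ref{cor:J}, this implies $(w-1)^2=0$, that is, $w+w^{-1}=2$. Now apply Lemma \ref{lem:coherent} to $\theta$ and to $\theta^{-1}$. By \eqref{eq:lr},
  \begin{equation*}
    \chi(Y)-\chi(X)=\tr(w)\,,\qquad\chi(Y)-\chi(X)=\tr(w^{-1})\,.
  \end{equation*}
  Adding these equations gives $2\delta(\Delta)=0$.

  If the symmetry lifts, then the equivalences
  \begin{equation*}
    \map(W,X)\simeq\map(X^\vee\otimes W,\one)\simeq\map(W\otimes X^\vee,\one)\simeq\map(W,X^{\vee\vee})
  \end{equation*}
  lift $p$ to a natural transformation on $\C$. Taking $\theta$ to be its value on $E$ gives $w=\id$, and so $\delta(\Delta)=0$.
\end{proof}

\begin{rmk}
  Two refinements are left open. We do not know whether the Euler characteristic can fail to be additive in an $\FF_3$-linear category. Nor do we know whether a Verdier structure alone implies $2\delta(\Delta)=0$.
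\end{rmk}

\section{The Euler Characteristic as a Determinant Functor}
\label{sec:det}

We regard a commutative ring as a categorical ring with only identity morphisms. A determinant functor with such a target is simply a function on isomorphism classes of objects which is additive on distinguished triangles. We keep the notation $R$ and $J$ of Section \ref{sec:traces}.

\begin{cor}
  Let $\T$ be a small rigid tensor triangulated category whose tensor admits a Verdier structure. Then $\chi\colon\T\to R/J$ is a determinant functor, and it induces a morphism of categorical rings $V(\T)\to R/J$. In general $\chi\colon\T\to R$ is not a determinant functor.
\end{cor}

\begin{proof}
  Additivity modulo $J$ is Corollary \ref{cor:J}. By \cite{AL}, the groupoid $V(\T)$ is a categorical ring with $\pi_0V(\T)=K_0(\T)$. Since $\chi$ is multiplicative and unital, it induces a ring homomorphism $K_0(\T)\to R/J$, which is the required morphism. The last assertion is Theorem \ref{thm:Z4}.
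\end{proof}

Without a Verdier structure, there may be no substitute for $\chi$ at all.

\begin{cor}
  There is no unital and multiplicative determinant functor $\E_\QQ\to\End(\one)=\QQ$. Moreover, $K_0(\E_\QQ)$ admits no $\lambda$-ring structure.
\end{cor}

\begin{proof}
  Put $\zeta=[\sigma]$. The triangles $\Delta_i$ impose the relation $\zeta^2-\zeta+1=0$. The trivial triangles impose $\zeta^3+1=0$, which follows from it. So $K_0(\E_\QQ)=\ZZ[\zeta]$, where $\zeta$ is a primitive sixth root of unity, and this ring has no homomorphism to $\QQ$.

  In a $\lambda$-ring, the third Adams operation is a ring endomorphism congruent to the cube map modulo $3$. A ring endomorphism of $\ZZ[\zeta]$ sends $\zeta$ to $\zeta^{\pm1}$. But $\zeta^{\pm1}-\zeta^3=\zeta^{\pm1}+1$ has norm $3$, so it is not divisible by $3$.
\end{proof}

\end{document}
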